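\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Ep}{E_{p^\infty}}
\newcommand{\vp}{\varphi}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Fsp}{F^{\mathrm{sp}}}
\newcommand{\Qnr}{\QQ_p^{\mathrm{nr}}}
\newcommand{\bu}{\bar u}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\res}{res}

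\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Signed Selmer groups over arbitrary $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve and $p\ge3$ a prime of good reduction with $a_p=0$. Lei and Zerbes described Kobayashi's jumping conditions over the cyclotomic tower of a $p$-adic field by the equation $\vp=-p\psi$. We extend this description to every ramified $\Zp$-extension $K_\infty$ of every finite extension of $\Qp$, and we compute the rank of the module of solutions. The rank is the expected one if and only if $K_\infty$ is abelian over $\Qp$ or lies in the ring class tower of a quadratic extension of $\Qp$, which may be ramified. Unless $K_\infty$ is a finite extension of such a tower, the signed local conditions are vacuous.
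\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\QQ$ and a prime $p\ge3$ of good reduction such that $a_p=0$, and let $T=T_pE$. Kobayashi \cite{Kob} obtained cotorsion Selmer groups over $\QQ(\mu_{p^\infty})$ by imposing trace conditions on local points at every other layer of the tower. These ``jumping conditions'' make sense for any ramified $\Zp$-extension $K_\infty=\bigcup K_n$ of a finite extension $K$ of $\Qp$. In this paper we determine what they cut out in that generality.

It is convenient to work on the dual side. Let $\Lambda=\Zp[[\Gal(K_\infty/K)]]$. The module $H^1_{\Iw}(K_\infty,T)=\varprojlim H^1(K_n,T)$ has $\Lambda$-rank $2[K:\Qp]$. For a class $x$, let $y_n(x)\in K_n$ be the dual exponential of its $n$-th component. For $i=1,2$, put
\[ H^1_{\Iw}(K_\infty,T)^i=\{x: y_n(x)\in K_{n-1}\text{ for all large }n\equiv i\bmod 2\}.\]
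This is the annihilator of the points satisfying the $i$-th jumping condition. A plus/minus theory requires it to have rank $[K:\Qp]$. This is known for ramified $\Zp$-extensions of $\Qp$ and their unramified base changes, by work of Kobayashi, Iovita--Pollack \cite{IP}, Kim \cite{Kim} and Kitajima--Otsuki \cite{KO}. It is also known for the anticyclotomic extension of $\QQ_{p^2}$, by Rubin \cite{Rub}; the integral refinement there is due to Burungale--Kobayashi--Ota \cite{BKO}.

For the cyclotomic tower of an arbitrary $K$, Lei and Zerbes \cite{LZ} attach to $x$ two functions $x_1,x_2$ in the Robba ring. They prove that the $i$-th condition is equivalent to $\vp(x_i)=-p\psi(x_i)$, and deduce that the two resulting definitions of signed Selmer groups agree when $E(K_\infty)[p]=0$ \cite[Corollary 4.7, Proposition 4.18]{LZ}. They do not compute the rank.

To state our result, we attach a field $\Fsp$ to each of the four extensions $F/\Qp$ of degree at most $2$. If $F=\Qp$, it is $\Qp^{\mathrm{ab}}$. If $F$ is quadratic, it is the union of the ring class fields of $F$, that is, the subfield of $F^{\mathrm{ab}}$ fixed by $\Qp^\times\subset F^\times$.

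\begin{theorem}\label{main}
Let $K/\Qp$ be finite, let $K_\infty/K$ be a ramified $\Zp$-extension, and let $i\in\{1,2\}$.
\begin{enumerate}
\item To each $x\in H^1_{\Iw}(K_\infty,T)$ one can attach a function $x_i$ in a Robba ring lifting the field of norms of $K_\infty$, such that
\[ x\in H^1_{\Iw}(K_\infty,T)^i\iff \vp(x_i)=-p\psi(x_i)\iff y_n(x)\in K_{n-1}\text{ for infinitely many }n\equiv i.\]
\item There is at most one $F$ with $K_\infty\subset K\Fsp$. If there is one, then
\[ \rank_\Lambda H^1_{\Iw}(K_\infty,T)^i=[K\cap\Fsp:\Qp].\]
If there is none, then $H^1_{\Iw}(K_\infty,T)^i=0$.
\end{enumerate}
In particular, the rank equals $[K:\Qp]$ if and only if $K_\infty$ is contained in one of the four fields $\Fsp$.
\end{theorem}

For example, let $L$ be an imaginary quadratic field in which $p$ is inert or ramified. Exactly two $\Zp$-extensions of $L$, the cyclotomic and the anticyclotomic one, carry signed local conditions of the expected rank. Over all the others, both signed Selmer groups equal the usual Selmer group (Corollary~\ref{quadratic}). The theorem concerns ranks; we do not address integral decompositions such as that of \cite{BKO}.

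In Section~\ref{background} we construct the Robba ring that we need, and in Section~\ref{local} we prove part (1). Berger's comparison isomorphism, on which \cite{LZ} relies, is replaced by the direct construction of a differential with prescribed residues.

Section~\ref{continuation} contains the main idea. Since $\psi$ improves convergence, the equation $\vp=-p\psi$ continues its solutions analytically, in the spirit of Buzzard's continuation of overconvergent eigenforms \cite{Buz}. Here there is no ambient curve into which to continue, so we build one from the solutions. It turns out to be a disc, and counting zeros of the vector field given by the Galois action leaves only two possible shapes for $\vp$.

In Section~\ref{special} we compare this disc with the multiplicative disc and with the Lubin--Tate deformation disc, and prove part (2). Our use of quasi-canonical lifts to produce local points follows \cite{BKO}. Section~\ref{global} gives the consequences for Selmer groups. Two statements in the literature conflict with our results; they are discussed in Remarks~\ref{poyeton} and~\ref{fm}.

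\section{Notation and background}\label{background}

Let $K/\Qp$ have degree $d$, ramification index $e$ and residue field $k$. Let $W=W(k)$, with Frobenius $\sigma$. Let $K_\infty/K$ be a ramified $\Zp$-extension with group $\Gamma$ and generator $\gamma$. Theorem~\ref{main} is insensitive to replacing $K$ by a layer, so we assume that $K_\infty/K$ is totally ramified. Put $e_n=ep^n$ and $s_n=1/e_n$. Congruences between indices are modulo $2$.

\subsection{Power series}

We write $A(r)$ for the annulus $0<v_p(u)<r$ and $A[s,s']$ for $s\le v_p(u)\le s'$. \emph{Near the boundary} means on $A(r)$ for some small $r$. For a Laurent series $f=\sum a_ju^j$, let $v_s(f)=\inf_j(v_p(a_j)+js)$. Where $f$ converges, this is a concave piecewise linear function of $s$. Its slopes are called the \emph{slopes} of $f$, and the drop in slope at $s$ is the number of zeros of valuation $s$.

Let $\AA$ be the $p$-adic completion of $W((u))$, and let $\AA^\dagger$ be the subring of series converging near the boundary. Then $\BB^\dagger=\AA^\dagger[1/p]$ is the field of functions that are analytic and bounded near the boundary. Its non-zero elements have no zeros near the boundary. If $f\in p\AA$ and $s\le r$, then $v_s(f)\ge\min(1,v_r(f))$.

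\subsection{Lifting the field of norms}

Let $\EE=k((\bu))$ be the field of norms of $K_\infty/K$ \cite{Win}, with valuation $v(\bu)=1$. The numbers $t_n=v(\gamma^{p^n}\bu/\bu-1)$ are the lower ramification breaks of $\Gamma$. The upper breaks eventually increase by $e$ \cite[\S3.1]{Tate}, so $t_{n+1}-t_n=e_{n+1}$ for large $n$. Hence $t_{n+1}-pt_n$ is eventually a constant $c$. After passing to a higher layer we may assume that $t=t_0$ satisfies
\begin{equation}\label{high} t_1=pt+c,\qquad |c|<t,\qquad (p-1)t>e.\end{equation}

\begin{definition}
A \emph{lift} is a pair $\phi,g\in\AA^\dagger$ reducing to $\bu^p$ and $\gamma\bu$, such that $\phi\circ g=g^\sigma\circ\phi$. It defines commuting operators $\vp f=f^\sigma\circ\phi$ and $\gamma f=f\circ g$.
\end{definition}

\begin{lemma}\label{charp}
Let $J=(d(\gamma\bu)/d\bu)^p$. Every $x\in\EE$ can be written $x=\gamma y-Jy-z^p$ with $v(y),v(z^p)\ge v(x)-2t$.
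\end{lemma}
\begin{proof}
The derivation $\partial=(\gamma\bu-\bu)\,d/d\bu$ raises valuations by at least $t$, and $\gamma-1-\partial$ raises them by at least $2t$. Since $(\gamma-1)^p=\gamma^p-1$, \eqref{high} gives $\partial^p=b\partial$ with $v(b)=(p-1)t+c$. As $\partial^p$ commutes with $\partial$, we have $\partial b=0$. So $y_1=\partial^{p-2}(x)/b$ satisfies $\partial(\partial y_1-x)=0$, that is, $\partial y_1\equiv x\bmod\EE^p$. Moreover $v(y_1)\ge v(x)-t-c$ and $v(J-1)\ge pt$, whence
\[ v(\gamma y_1-Jy_1-\partial y_1)\ge v(x)+t-c>v(x).\]
Successive approximation gives $y$, and the bound on $z$ follows.
\end{proof}

\begin{proposition}\label{lift}
A lift exists.
\end{proposition}
\begin{proof}
Let $g_0\in uW[[u]]$ lift $\gamma\bu$, and let $r>0$ be small in terms of $p$ and $t$. For each $j\ge1$ we construct $\phi\equiv u^p$ and $g\equiv g_0\bmod p$ such that $D=\phi\circ g-g^\sigma\circ\phi$ lies in $p^j\AA$ and
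\[ v_r(\phi-u^p)\ge\tfrac34,\qquad v_{pr}(g-g_0)\ge\tfrac34,\qquad v_r(D)\ge1.\]
For $j=1$ take $(u^p,g_0)$. Given a pair for $j$, let $x$ be the reduction of $-D/p^j$, so that $j+rv(x)\ge1$. Take $y,z$ as in Lemma~\ref{charp}, and lift $x,y,z$ to series $X,Y,Z\in W((u))$ of the same orders. Then $v_r(p^jY)$ and $v_{pr}(p^jZ)$ are at least $1-2tr\ge\frac34$.

Replace $(\phi,g)$ by $(\phi+p^jY,g+p^jZ)$. By Taylor's formula, $D$ changes by
\[ p^j\bigl(Y\circ g_0-(g_0^\sigma)'(u^p)\,Y-Z^\sigma(u^p)\bigr)\]
plus terms that contain at least two factors of valuation $\ge\frac34-O(r)$. Those terms lie in $p^{j+1}\AA$ and have $v_r\ge1$. The displayed expression is congruent to $p^jX$ modulo $p^{j+1}u^{v(x)-2t}W[[u]]$, so it also has $v_r\ge1$. Thus the new pair works for $j+1$. The $p$-adic limit is a lift.
\end{proof}

\begin{remark}\label{poyeton}
Lifts with $\phi\in W[[u]]$ rarely exist \cite{Ber14}. Overconvergent lifts are studied by Poyeton \cite{Poy}, whose Theorem 8.5 asserts that the anticyclotomic extension of $\QQ_{p^2}$ has none. An explicit lift contradicting that assertion is given in \cite[Theorem D(2)]{OBC}; see also Section~\ref{discs}.
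\end{remark}

\subsection{The evaluation maps}

Fix a lift. Let $\tilde\EE\supset\EE$ be the tilt of $\hat K_\infty$. On $W(\tilde\EE)[1/p]$ put $\tilde v_s(\sum p^j[\xi_j])=\inf_j(j+sv(\xi_j))$.

The map $\xi\mapsto\vp^{-1}(\phi(\xi))$ is a $p$-adic contraction of $[\bu]+pW(\tilde\EE)$. For small $r$ it preserves the condition $\tilde v_r(\xi-[\bu])\ge\frac12$. We identify $u$ with its unique fixed point. This gives a $\vp$-equivariant embedding $\AA\subset W(\tilde\EE)$ with $\tilde v_s\ge v_s$ for $s\le r$. It is also $\gamma$-equivariant, since the Galois conjugate of $u$ and $g(u)$ both lift $\gamma\bu$ and solve $\vp(\xi)=\phi(\xi)$.

For large $n$, let $\iota_n=\theta\circ\vp^{-n}$ and $u_n=\iota_n(u)$. Then $v_p(u_n)=s_n$ and $\iota_nf=f^{\sigma^{-n}}(u_n)$. We use this formula for any $f$ converging at $u_n$. Note that
\begin{equation}\label{gamma} v_s((\gamma-1)f)\ge v_s(f)+ts\qquad\text{for small }s.\end{equation}

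\begin{lemma}\label{unif}
For large $n$, $u_n$ is a uniformizer of $K_n$.
\end{lemma}
\begin{proof}
Let $K_m^{(0)}=\ker\Tr_{K_m/K_{m-1}}$. By Tate's normalized traces \cite[\S3.1]{Tate}, an element of $\hat K_\infty$ is the sum of its projections to $K$ and to the $K_m^{(0)}$, and these projections are continuous. By \eqref{gamma}, $v_p((\gamma-1)^ju_n)\ge jts_n$ for all $j$. The eigenvalues of $\gamma-1$ on $K_m^{(0)}$ have valuation $1/(p^m-p^{m-1})$, which is less than $ts_n$ for $m>n$ by \eqref{high}. So the projections of $u_n$ vanish for $m>n$.
\end{proof}

Thus $\iota_n$ is evaluation at a closed point $z_n$, cut out by an Eisenstein polynomial $P_n$ of degree $e_n$. We identify the residue field of $z_n$ with $K_n$ through $\iota_n$. The sequence $(u_n)$ is determined by its reduction modulo $p^{1/2}$ and the relation $\iota_{n+1}\vp=\iota_n$, because near the boundary $\phi$ strictly contracts distances $\le|p|^{1/2}$, by a uniform factor.

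\subsection{The operators $\psi$ and $\nabla$}

For small $r$, $\vp$ is a finite \'etale map $A(r)\to A(pr)$ of degree $p$ of rigid spaces over $\Qp$, and $z_{n+1}$ is the only point above $z_n$. We write $\vp_*$ for the trace on functions and on differentials, and $\psi=p^{-1}\vp_*$ on functions. Then
\[ \psi\vp=1,\qquad \psi(\AA)\subset\AA,\qquad \iota_n\circ p\psi=\Tr_{K_{n+1}/K_n}\circ\,\iota_{n+1}.\]
By \eqref{gamma}, $\nabla=\log\gamma$ is a holomorphic vector field near the boundary. It commutes with $\vp$ and $\psi$, so the differential $\eta=du/\nabla u$ satisfies $\vp^*\eta=\eta$.

Let $\kappa:G_K\to\Gamma\cong\Zp$ send $\gamma$ to $1$, and let $\chi$ be the cyclotomic character. By \cite[\S3.3]{Tate}, $H^1(K,\CC_p)=K\log\chi$, and the kernel of $H^1(K,\Qp)\to H^1(K,\CC_p)$ consists of the unramified characters. Define the \emph{weight} $\nu\in K^\times$ of $K_\infty$ by $\kappa=\nu\log\chi$ in $H^1(K,\CC_p)$. Up to $\Qp^\times$, it is unchanged on passing to a finite extension of $K_\infty$.

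\begin{lemma}\label{weight}
\begin{enumerate}
\item For large $n$, $\eta$ has a simple pole at $z_n$, with residue in $\QQ^\times\nu$.
\item We have $K_\infty\subset K\Fsp\Qnr$ if and only if $\nu^2\in\Qp$ and $F=\Qp(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The field $\nabla$ vanishes at $z_n$, because $\gamma$ has finite order on $K_n$. The group $G_{K_n}$ acts on the line $(P_n)/(P_n^2)$ by a character with logarithm $\mu\kappa$, where $\mu=\iota_n(\nabla P_n/P_n)$. The map $\vp^{-n}$ to $\BB_{\mathrm{dR}}^+$ is injective \cite[\S2.2]{Ber02}, so it embeds this line in $\CC_p(j)$ for some $j\ge1$. Hence $\mu\kappa=j\log\chi$ in $H^1(K_n,\CC_p)$. So $\mu\ne0$, and the residue is $1/\mu=\nu/j$.

The weight of $\log\chi$ is $1$. If $F$ is quadratic, the additive character of $\Gal(\Fsp/F)$ changes sign under conjugation, so its weight is a non-zero element of $F$ of trace zero. Since the weight determines a character up to an unramified one, (2) follows.
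\end{proof}

\section{The signed local conditions}\label{local}

\subsection{The jumping conditions}

We abbreviate $\bH=H^1_{\Iw}(K_\infty,T)$ and $\bH_i=H^1_{\Iw}(K_\infty,T)^i$. By Honda theory \cite{Hon} we may choose a coordinate on $\hat E$ in which the logarithm is
\[ \log_E(X)=\sum_{j\ge0}(-p)^{-j}X^{p^{2j}}.\]
Over $\QQ_{p^2}$ this is a Lubin--Tate group of height two, so $\Ep(K_\infty)$ is finite. It follows (see \cite[\S3]{Gre}) that $\bH$ is torsion-free of $\Lambda$-rank $2d$ and that $\bH\to H^1(K_n,T)$ has finite cokernel. By \cite{CG}, the Pontryagin dual $H^1(K_\infty,\Ep)$ of $\bH$ equals $\hat E(K_\infty)\otimes\Qp/\Zp$.

For $x\in\bH$, the Tate pairing defines a linear form $\ell_x:K_\infty\to\Qp$ by
\[ \ell_x(\log_EP)=\langle x,P\rangle\in\Zp\qquad(P\in\hat E(K_\infty)).\]
Its restriction to $K_n$ is $z\mapsto\Tr_{K_n/\Qp}(y_nz)$, where $y_n=y_n(x)$. The trace-compatible sequence $(y_n)$ determines $x$, and
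\[ y_n\in K_{n-1}\iff py_n=y_{n-1}\iff\ell_x(K_n^{(0)})=0.\]
Restriction to a finite extension of $K_\infty$ leaves the $y_n$ unchanged, and corestriction replaces them by their traces. Both preserve the signed submodules.

As in \cite{LZ}, let $\hat E^i_N(K_n)$ be the group of points $P$ with $\Tr_{K_n/K_N}P=0$ and $\Tr_{K_n/K_m}P\in\hat E(K_{m-1})$ for all $m\not\equiv i$ with $N<m\le n$. Its logarithms span the sum of the $K_m^{(0)}$ with $m\equiv i$ and $N<m\le n$. Since $\bH$ is noetherian, $\bH_i$ is the exact annihilator of $\varinjlim_n\hat E^i_N(K_n)\otimes\Qp/\Zp$ for all large $N$. No hypothesis on torsion is needed here.

\begin{lemma}\label{upper}
We have $\bH_1\cap\bH_2=0$ and $\rank_\Lambda\bH_i\le d$.
\end{lemma}
\begin{proof}
If $x\in\bH_1\cap\bH_2$, all the $y_n$ lie in one layer. So $x$ is $\Lambda$-torsion, hence zero. For all large $n\equiv i$, the map $x\mapsto y_n$ sends $(\bH/\bH_i)\otimes\QQ$ onto the $\Gamma$-module $K_n/K_{n-1}\cong\Qp(\mu_{p^n})^d$. So $\bH/\bH_i$ has rank at least $d$.
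\end{proof}

\subsection{An alternative description}

Let $\Omega_i$ be the space of differentials $h\,du$, meromorphic near the boundary, which have at most simple poles at the $z_n$ with $n\not\equiv i$, have no other poles, and satisfy
\[ v_s(h)\ge\tfrac12\log_p(1/s)-O(1)\qquad(s\to0).\]
Here $\log_p$ is the real logarithm to base $p$. Both $\vp^*$ and $\vp_*$ interchange $\Omega_1$ and $\Omega_2$.

Write $P_n=u^{e_n}+pU_n$ with $U_n\in W[[u]]^\times$, and let $\lambda_i=\prod P_n/(pU_n)$, the product over large $n\not\equiv i$. Then $v_s(\lambda_i)=-\frac12\log_p(1/s)+O(1)$, so $\Omega_i=\BB^\dagger\,du/\lambda_i$. In particular:
\begin{equation}\label{vanish}
\text{a non-zero element of $\Omega_i$ has a pole at $z_n$ for all large $n\not\equiv i$.}
\end{equation}
Put $p_n=(-p)^{\lfloor n/2\rfloor}$.

\begin{proposition}\label{omega}
For each $x\in\bH$ there is a unique $\omega_x\in\Omega_i$ with residue $p_ny_n(x)$ at $z_n$ for all large $n\not\equiv i$. It is defined on an annulus independent of $x$.
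\end{proposition}
\begin{proof}
Uniqueness follows from \eqref{vanish}. Let $\ell=\ell_x$. Since $\log_E$ is a bijective isometry of $p\cO_{K_\infty}$, we have $v_p(\ell(z))\ge v_p(z)-2$. So $\ell$ extends to $\hat K_\infty$, and
\[ v_p(\ell(\log_Ez))\ge\max(0,v_p(z)-2)\qquad\text{if }v_p(z)>0.\]
For large $n\not\equiv i$, define
\[ L_n(f)=\sum_{m\ge n,\ m\equiv n}p_m\,\ell(\iota_mf).\]
We claim that, for Laurent polynomials $f$,
\begin{equation}\label{bound} v_p(L_n(f))\ge\tfrac n2-4+v_s(f)\qquad\text{for }s_n\le s\le s_{n-2}.\end{equation}
Expand $f$ in Teichm\"uller representatives. Since $\tilde v_s\ge v_s$, it suffices to show $v_p(L_n[\xi])\ge\frac n2-4+sv(\xi)$ for $\xi\in\tilde\EE$. Put $\xi_m=\iota_m[\xi]$, so that $\xi_m^p=\xi_{m-1}$ and $v_p(\xi_m)=s_mv(\xi)$. If $v(\xi)\le0$, the bound holds term by term. If $v(\xi)>0$, then
\[ p_m\xi_m=p_m\log_E\xi_m-p_{m-2}\log_E\xi_{m-2}.\]
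As $\ell(\log_E\xi_m)\in\Zp$, the sum telescopes to $L_n[\xi]=-p_{n-2}\,\ell(\log_E\xi_{n-2})$. This proves \eqref{bound}.

Let $h_n$ be the formal Laurent series such that $\Tr_{W[1/p]/\Qp}\res(fh_n\,du/u)=-L_n(f)$ for all Laurent polynomials $f$. By \eqref{bound}, $v_s(h_n)\ge\frac n2-4$ on $[s_n,s_{n-2}]$, so $h_n$ converges on the corresponding open annulus. The functional $L_n-L_{n+2}=p_n\,\ell\circ\iota_n$ kills the multiples of $P_n$. Hence $P_nh_n=P_nh_{n+2}$, and this series converges for $s_{n+2}<v_p(u)<s_{n-2}$. So the $h_n\,du/u$ glue to an element $\omega_x\in\Omega_i$. The residue theorem gives
\[ \Tr_{K_n/\Qp}\res_{z_n}(f\omega_x)=L_n(f)-L_{n+2}(f)=\Tr_{K_n/\Qp}(p_ny_n\,\iota_nf)\]
for all $f$, as required.
\end{proof}

\begin{definition}
Let $x_i=\omega_x/\eta$. By Lemma~\ref{weight} this function is analytic near the boundary.
\end{definition}

In the cyclotomic case $\eta$ is a multiple of $d\log(\log(1+\pi))$, and $x_i$ is, up to normalization, the coordinate used in \cite{LZ}. The next result is Theorem~\ref{main}(1).

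\begin{theorem}\label{compare}
For $x\in\bH$, the following are equivalent: \emph{(a)} $x\in\bH_i$; \emph{(b)} $\vp(x_i)=-p\psi(x_i)$; \emph{(c)} $y_n\in K_{n-1}$ for infinitely many $n\equiv i$.
\end{theorem}
\begin{proof}
The differential $(\vp x_i+p\psi x_i)\eta=\vp^*\omega_x+\vp_*\omega_x$ lies in $\Omega_{3-i}$. For large $n\equiv i$, its residue at $z_n$ is
\[ p_{n-1}y_{n-1}+p_{n+1}\Tr_{K_{n+1}/K_n}y_{n+1}=p_{n-1}(y_{n-1}-py_n).\]
Now apply \eqref{vanish}.
\end{proof}

\section{Analytic continuation}\label{continuation}

In this section we work with Berkovich spaces over a field $C\supset W$ which is algebraically closed and spherically complete, has value group $\mathbb R$, and has an isometric automorphism extending $\sigma$. The $p$-adic Mal'cev--Neumann field \cite{Poo} has these properties. We extend $\vp$ semilinearly, and write $\Phi$ for the map on points, so that $(\vp f)(z)=\sigma(f(\Phi z))$. Let $\zeta_s$ be the point given by $v_s$, and $\cH_s$ its completed residue field.

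Wherever $\Phi$ is defined and $\nabla$ is holomorphic, the identity $\vp^*\eta=\eta$ has two consequences. First, $z$ is a zero (respectively a simple zero) of $\nabla$ if and only if $\Phi z$ is, and
\begin{equation}\label{residues} \res_z\eta=e_\Phi(z)\,\sigma(\res_{\Phi z}\eta),\end{equation}
where $e_\Phi$ is the ramification index. Second, let $w$ be a coordinate and put $\phi=\vp(w)$, $\phi'=d\phi/dw$, $a(s)=v_s(\nabla w/w)$ and $\delta(s)=v_s(w\phi'/\phi)$. Where $\phi$ has non-zero slope,
\begin{equation}\label{norms} a(v_s(\phi))=a(s)+\delta(s).\end{equation}
Here $\delta\ge0$, and $\delta=0$ where the slope of $\phi$ is prime to $p$.

\subsection{Admissible spaces}

\begin{definition}
A $\Qp$-vector space $S$ of analytic functions on some $A(r)$, with coefficients in $W[1/p]$, is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\nabla S\subset S$, and $\vp S\subset S+\psi S$ near the boundary;
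\item[(A2)] $S$ contains a function $f_0$ that is unbounded near the boundary;
\item[(A3)] the field $C(S)$ is dense in $\cH_s$ for all small $s$.
\end{itemize}
\end{definition}

\begin{lemma}\label{admissible}
Suppose that $\bH_i\ne0$, and that $S$ satisfies \emph{(A1)} and contains $x_i$ for all $x\in\bH_i$. Suppose that, for all large $n\not\equiv i$, the field $K_n$ is generated over $W[1/p]$ by $y_n(\bH_i)$ and $\iota_n(S)$. Then $S$ is admissible.
\end{lemma}
\begin{proof}
Let $0\ne x\in\bH_i$. Then $x_i=-p\psi^2x_i$. Since $\psi(\AA)\subset\AA$, we get $x_i\notin\BB^\dagger$, which is (A2).

The ratio $b=\gamma x_i/x_i=\omega_{\gamma x}/\omega_x$ lies in $\BB^\dagger$. If it were constant, the residues would show it to be a $p$-power root of unity in $W$, so $\gamma x=x$, which is impossible. Subtract the constant term from $b$, rescale, and invert if necessary. We obtain $b\in\AA^\dagger\cap C(S)$ whose reduction has valuation $m>0$. For small $r$ it defines a finite \'etale map $A(r)\to A(mr)$.

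Let $X=A[s,s']\subset A(r)$ contain $z_n$ for some large $n\not\equiv i$. Let $q:X\to Z$ be the intermediate cover of $A[ms,ms']$ generated by $S$. Since $\nabla b\in C(S)$, the differential $\eta=db/\nabla b$ comes from $Z$, and so does $\omega_{x'}$ for every $x'\in\bH_i$. Let $z$ be a geometric point over $z_n$, and suppose that $q(z')=q(z)$. Then $z'$ is a pole of $\omega_x$ on the same circle, so it also lies over $z_n$. The residues of all the $\omega_{x'}$ and the values of all $f\in S$ agree at $z$ and $z'$. So the two points give the same embedding of $K_n$, and $z=z'$. Hence the \'etale map $q$ has degree one, which gives (A3).
\end{proof}

For the rest of this section we fix an admissible $S$.

\subsection{Closing up the annulus}

The first step iterates Coleman's norm operator \cite{Col}.

\begin{lemma}\label{slopes}
There is $s_0>0$ such that no element of $C[S]$ has a negative slope on $(0,s_0)$.
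\end{lemma}
\begin{proof}
Suppose not. Consider the following assertion.
\begin{quote}
$(*)_r$\quad There is a coordinate $w$ near the boundary in which $S$ and $\nabla w$ converge on $A(pr)$, and $\vp(w)$ converges on $A(r)$ with $v_s(\vp w)=ps$.
\end{quote}
It holds for small $r$. We show that $(*)_r$ implies $(*)_{pr}$.

Under $(*)_r$, the map $\vp:A(r)\to A(pr)$ is finite of degree $p$. So $\psi S$ converges on $A(pr)$, and by (A1) so does $\vp S$. The norm $w'$ of $w$ under $\vp$ is a unit on $A(pr)$ with $v_s(w')=s$, hence a new coordinate.

Fix $s'<pr$, and take $s$ so small that $v_s(\vp f_0)<v_{s'}(\vp f_0)$. By our supposition there is $f\in C[S]$ such that $\vp f$ has negative slopes on a neighbourhood of $[s,s']$. Scale it so that $v_{s'}(\vp f)=v_s(\vp f_0)$. In $\vp f_0+\vp f$, the first term dominates at $s$ and the second at $s'$, with the same norm. So this function has non-constant reduction on both components of the reduction of $X=A[s,s']$, and it defines a finite map from $X$ to a closed disc $\Delta$.

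Let $Z$ be the normalization of $\cO(\Delta)[\vp S]\subset\cO(X)$, and let $q:X\to Z$ be the resulting finite map. The points of $X$ over the Gauss point of $\Delta$ are $\zeta_s$ and $\zeta_{s'}$. They are separated by $|\vp f_0|$, so $\zeta_s$ is a full fibre of $q$. By (A3), the completed residue field of $q(\zeta_s)$ is $\vp(\cH_{ps})$. Therefore $q$ has degree $p$, and the norm of $w$ under $q$ is a unit on $X$ which continues $\vp(w')$. This unit has slope $p$, so it is a map $X\to A[ps,ps']$ of degree $p$, and it identifies $Z$ with $A[ps,ps']$. Thus the elements of $S$, as series in $w'$, converge on $A[ps,ps']$. So does $\nabla w'=\psi\nabla\vp(w')$. Letting $s'\to pr$ gives $(*)_{pr}$.

Hence $(*)_r$ holds for arbitrarily large $r$, with coordinates that differ by automorphisms of a fixed boundary annulus. Fix a point $z_n$ in that annulus. By \eqref{norms}, $a(ps)\ge a(s)$ for $s<r$, so the concave function $a$ has non-negative slopes on $(0,r)$. The number of zeros of $\nabla$ with $s_n\le v_p(w)<r$ is therefore bounded independently of $r$. But the iterated images of $z_n$ give zeros of valuation $p^js_n$ whenever $p^js_n<r$. This is a contradiction.
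\end{proof}

The next lemma is a $p$-adic analogue of Wermer's construction \cite{Wer} of a Riemann surface from a ring of functions on a circle.

\begin{lemma}\label{cap}
There is a smooth connected projective curve $\bar Y/C$ containing the disc $\{v_p(u)<r\}\subset\mathbb P^1$ for some $r>0$, such that $S$ and $\nabla$ extend holomorphically to $Y=\bar Y\smallsetminus\{v_p(u)\le0\}$.
\end{lemma}
\begin{proof}
Choose a small rational $s<s_0$ such that $f_0$ has no zero on the circle $A[s,s]$, and let $N>0$ be its slope there. Over a finite extension $K^*$ of $W[1/p]$, with residue field $k^*$, rescale $u$ and $f_0$ to have norm $1$ on this circle. Let $\mathcal A$ be the closure of $K^*[S]$ in the ring of functions on the circle. By Lemma~\ref{slopes}, the reduction of $\mathcal A$ lies in $k^*[u]$, which is free of rank $N$ over $k^*[f_0]$. As $K^*$ is discretely valued, $\mathcal A$ is free of rank at most $N$ over $K^*\langle f_0\rangle$.

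The field $\cH_s$ has degree $N$ over the completion of $C(f_0)$, and by (A3) it is spanned by $\mathcal A$. So the rank is $N$, and $\mathcal A\hat\otimes C$ is a domain. Its normalization defines a smooth affinoid $Y_s$ of degree $N$ over the unit disc. Comparing degrees, we see that the circle is the subdomain $|f_0|=1$ of $Y_s$. The derivation $\nabla$ preserves $\mathcal A\hat\otimes C$, and hence its normalization, by Seidenberg's theorem \cite{Sei}.

Glue $Y_s$ along the circle to the closed disc $\{v_p(u)\le s\}\subset\mathbb P^1$, in the original coordinate. The reduction of the resulting curve is finite over $\mathbb P^1$ through the reduction of $f_0$. So the curve is proper, and hence projective.
\end{proof}

\begin{lemma}\label{extend}
Let $X\subset Y$ be an open annulus, one of whose ends is the boundary of $Y$. If $\psi S$ extends to $X$, then $\Phi$ extends to a map $X\to Y$.
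\end{lemma}
\begin{proof}
By (A1), $\vp S$ extends to $X$. Let $X'\subset X$ be a closed annulus with outer circle $v_p(u)=s/p$. Keeping its inner end fixed, take $s$ so small that $|\vp f_0|$ is maximal on the outer circle.

The affinoid $Y_s=\bar Y\smallsetminus\{v_p(u)<s\}$ has $\zeta_s$ as its only boundary point, so $f_0$ maps it finitely onto a closed disc $\Delta$. By (A3), $\cO(Y_s)$ is the normalization of $\cO(\Delta)[S]$. Now $\vp$ embeds $\cO(Y_s)$ in the ring of functions on the outer circle of $X'$, and it sends $\cO(\Delta)[S]$ into $\cO(X')$. Since $\cO(X')$ is normal, it sends $\cO(Y_s)$ into $\cO(X')$. The annuli $X'$ exhaust $X$.
\end{proof}

\begin{proposition}\label{disc}
The curve $Y$ is an open disc.
\end{proposition}
\begin{proof}
We must show that $\bar Y$ has genus zero. Suppose not, and let $\Sigma$ be its minimal skeleton. The components of $\bar Y\smallsetminus\Sigma$ are open discs, and any map from an open disc to $\bar Y$ lands in one of them \cite[Theorem 4.5.3]{Berk}. The component containing $u=\infty$ meets $Y$ in an annulus, which we identify with $A(R)$. Let $r\le R/p$ be maximal such that $\Phi$ extends to a finite map $A(r)\to A(pr)$ of degree $p$. By Lemma~\ref{extend}, it extends to $A(pr)\to Y$.

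Let $y=\Phi(\zeta_r)$. The residue curve of $y$ is rational, and every tangent direction at $y$ is the image of one at $\zeta_r$. Call a direction at $y$ \emph{essential} if it leads to $\infty$ or to a point of $\Sigma\smallsetminus\{y\}$. All directions at $\zeta_r$ except the two along the annulus are open discs. The image of such a disc is an open disc in $Y\smallsetminus\Sigma$ with boundary point $y$, so its direction is not essential. Hence $y$ has at most two essential directions.

If $pr=R$, then $y$ is a point of genus zero of $\Sigma$, and it has at least three. So $pr<R$. Then $y$ has two essential directions, each with a single preimage, and the circle $v_p=r$ maps to the circle $v_p=pr$. Thus $\Phi$ remains finite of degree $p$ beyond $r$, contrary to maximality.
\end{proof}

\subsection{Frobenius on the disc}

\begin{proposition}\label{shape}
The map $\Phi$ extends to a connected open subset of $Y$ in which every point of $Y$ has at least $p$ preimages, counted with multiplicity. Moreover $\nu^2\in\Qp$.
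\end{proposition}
\begin{proof}
Write $Y=\{v_p(w)>0\}$ and $\phi=\vp(w)$, so that $v_s(\phi)=ps$ for small $s$. For the second assertion it suffices to find a set $O$ of zeros of $\nabla$ such that
\begin{itemize}
\item every zero is carried into $O$ by an iterate of $\Phi$, and
\item the residues of $\eta$ on $O$ span a $\sigma$-stable $\QQ$-line.
\end{itemize}
Indeed, by \eqref{residues} all residues of $\eta$ then lie on this line. As $n$ varies, the geometric points over the $z_n$ give every embedding $K\to C$. So by Lemma~\ref{weight} every conjugate of $\nu$ is a rational multiple of $\nu$, and therefore equals $\pm\nu$.

\emph{Case 1: $\phi$ is analytic on $Y$.} Then $\Phi:Y\to Y$ is finite of degree $p$. For each small $s$ it is a strict contraction of the disc $v_p(w)\ge s$, so it has a fixed point $o$ attracting all of $Y(C)$. Zeros of $\nabla$ are isolated, so each is carried to $o$. By \eqref{residues} we can take $O=\{o\}$.

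\emph{Case 2: $\phi$ is not analytic on $Y$.} The polar part of $\phi$ cannot extend to the complements of two disjoint closed discs. By spherical completeness there is a smallest closed disc $B$, possibly a point, outside which $\phi$ is analytic. Translate $w$ so that $B=\{v_p(w)\ge s^*\}$.

Let $a_0$ be the constant term of $\phi$, and put $\rho(s)=v_s(\phi-a_0)$ on $(0,s^*)$. Its slopes are non-zero. Let $(0,r_1)$ be the interval on which $\rho$ increases, and let $r_2=\sup\rho$. Over the annulus $X=\{0<v_p(w-\sigma^{-1}a_0)<r_2\}$, the restriction of $\Phi$ to $A(r_1)$ is finite of degree $p$. So $\psi S$ extends to $X$, and by Lemma~\ref{extend} $\phi$ is analytic on $X$ with $|\phi|<1$.

If $r_2$ were infinite, the singularity of $\phi$ would be removable. So $r_2$ is finite, and minimality of $B$ gives $v_p(a_0)\ge r_2$ and $s^*\ge r_2>r_1$. Thus $\rho(s)=v_s(\phi)>0$ on $(0,r_2)$, and at $r_1$ the slope changes from some $m_1\in[1,p]$ to some $-m<0$. The circle $v_p(w)=r_1$ maps onto the disc $v_p(w)\ge r_2$. The slopes of $\phi-z$ show that every $z\in Y(C)$ is taken at least $p$ times on $A(r_2)$, which proves the first assertion.

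Since $\rho(s)-s$ is positive and non-decreasing on $(0,r_1]$, every zero of $\nabla$ is carried into the set $O$ of zeros with $v_p(w)>r_1$. Let $N_1$, $N$ and $N_2$ count, with multiplicity, the zeros of valuation $\ge r_1$, $>r_1$ and $\ge r_2$. Then $N_1\ge N\ge\max(1,N_2)$. The left and right derivatives of \eqref{norms} at $r_1$ give
\[ m_1(N_2-1)=N_1-1+\delta'(r_1^-),\qquad -m(N_2-1)=N-1+\delta'(r_1^+).\]
Suppose that $m_1<p$. Then $\delta$ vanishes just to the left of $r_1$, so $\delta'(r_1^-)=0\le\delta'(r_1^+)$. The two equations force $N_1=N_2=1$. But the zero counted by $N_2$ has a preimage of valuation $r_1$, a contradiction.

So $m_1=p$ and $r_2=pr_1$. By concavity and positivity of $\rho$, we have $r_2-m(r_2-r_1)\ge0$. As $p\ge3$, this forces $m=1$. Hence $\delta'(r_1^+)=0$ and $N+N_2=2$. There are two possibilities.

If $N=N_2=1$, then $O=\{o\}$. The map $\Phi$ sends a thin annulus just inside the circle $r_1$ isomorphically onto one just outside the circle $r_2$, reversing the orientation. Comparing residues on these annuli gives $\res_o\eta=-\sigma(\res_o\eta)$, as required.

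If $N=2$ and $N_2=0$, then $O$ lies in the annulus $r_1<v_p(w)<r_2$. It contains a simple zero, so it consists of two simple zeros. The same comparison shows that their residues are opposite. On this annulus $\rho$ decreases from $r_2$ to at most $r_1$, so each point of $O$ has a preimage in it, and that preimage lies in $O$. By \eqref{residues}, the line spanned by the residues is $\sigma$-stable.
\end{proof}

\section{The special towers}\label{special}

\subsection{Two discs}\label{discs}

Let $D$ be the open unit disc with coordinate $w$. For each $F$ we recall a series $V(w)\equiv w^p$ over $\Zp$, a group $U$ acting on $\ZZ_{p^2}[[w]]$, and a tower of fields $H_n$ with uniformizers $w_n$.

If $F=\Qp$, let $V=(1+w)^p-1$, let $U=\Zp^\times$ act in the usual way, and let $H_n=\QQ_{p^2}(\mu_{p^n})$, with $1+w_n$ a compatible system of roots of unity.

If $F$ is quadratic, let $\Zp[[w]]$ be the universal deformation ring of the reduction of $\hat E$. The Frobenius of this formal group has square $-p$, so all its endomorphisms are defined over $\FF_{p^2}$. An embedding of $\cO_F$ in the endomorphism ring gives an action of $U=\cO_F^\times/\Zp^\times$. We use the following known facts.
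\begin{itemize}
\item Dividing by the canonical subgroup defines a series $V\in\AA^\dagger$. It converges on $A(p/(p+1))$, with $v_s(V)=\min(ps,1-s)$ \cite[Theorems 3.1 and 3.10.7]{Katz}.
\item The correspondence $\mathsf T$ on $D$ given by isogenies of degree $p$ is finite \'etale of degree $p+1$ over both factors. Near the boundary, either the isogeny or its dual has canonical kernel. So there $\mathsf T=V^*+V_*$.
\item A chain of quasi-canonical lifts gives uniformizers $w_n$ of the ring class fields $H_n$ of conductor $p^n$, with $V(w_{n+1})=w_n$. The group $\Gal(H_\infty/F\QQ_{p^2})\cong U$ permutes their conjugates through its action on the deformation space \cite{Gro}. Here $H_\infty=\Fsp$, because the canonical lift is a relative Lubin--Tate group with Frobenius $-p$.
\end{itemize}

In both cases $\vp=\sigma V^*$ commutes with $U$. The maps $\iota_nf=f^{\sigma^{-n}}(w_n)$ are $U$-equivariant and satisfy $\iota_{n+1}\vp=\iota_n$. Modulo $p^{1/2}$ they identify $\FF_{p^2}((w))$ with the field of norms of $H_\infty$. So, after renumbering the layers, we have a lift for $H_\infty$ together with its evaluation maps. Since $p\psi=\sigma^{-1}V_*$, on functions with coefficients in $W(\bar\FF_p)[1/p]$ we have
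\begin{equation}\label{hecke} \vp+p\psi\sigma^2=\sigma\mathsf T\qquad\text{if $F$ is quadratic.}\end{equation}

We also need unramified twists. Let $j>0$ be even and let $\alpha\in U$ be a pro-$p$ element. Then $\sigma^j\alpha$ acts compatibly on $W(\bar\FF_p)[[w]]$ and on $H_\infty\Qnr$. By Lang's theorem its ring of invariants has the form $W(\FF_{p^j})[[w']]$. This defines a form $D'$ of $D$ and a lift for the fixed field $M_\infty$, whose layers have uniformizers $\iota_n(w')$. We call $M_\infty$ a \emph{standard tower} for $F$.

If $K_\infty\subset K\Fsp\Qnr$, then $\kappa$ factors through an open subgroup of $U\times\hat\ZZ$, after a finite extension of $K$. Choosing $(\alpha,j)$ in its kernel, we find a standard tower such that $K_\infty M_\infty$ is finite over both $K_\infty$ and $M_\infty$. If $K_\infty\subset\Qp^{\mathrm{ab}}$, we can even arrange that $K_\infty\subset M_\infty$.

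\subsection{Fields of definition of signed classes}

\begin{theorem}\label{descent}
Suppose that $\bH_i\ne0$. Then $\nu^2\in\Qp$, and for $F=\Qp(\nu)$ we have $y_n(x)\in\Fsp$ for all $x\in\bH_i$ and all $n$. In particular $K_\infty\subset K\Fsp$.
\end{theorem}
\begin{proof}
The fields $\Qp(y_n(\bH_i))$ are $\Gamma$-stable and increase with $n$. Let $K'_\infty$ be their union. By Lemma~\ref{upper} and Theorem~\ref{compare}, a non-zero $x\in\bH_i$ has $y_n\notin K_{n-1}$ for all large $n\not\equiv i$. So $K'_\infty$ is a $\Zp$-extension of $K\cap K'_\infty$, and $K_\infty=KK'_\infty$. Corestriction only multiplies the $y_n$ by a constant, so we may replace $K_\infty$ by $K'_\infty$. Then $y_n(\bH_i)$ generates $K_n$ for all large $n\not\equiv i$.

Let $S_0$ be the kernel of $\vp+p\psi$ on the functions on $A(r)$, for small $r$. By Theorem~\ref{compare} and Lemma~\ref{admissible} it is admissible. So $\nu^2\in\Qp$ by Proposition~\ref{shape}.

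By Lemma~\ref{weight}, we may now replace $K_\infty$ by its compositum with a standard tower $M_\infty$ for $F$. Replacing $\sigma^j\alpha$ by a power, we may assume that $K_\infty/M_\infty$ is totally ramified, of degree $m$ say. The ring $\AA^\dagger$ of $M_\infty$ is henselian, and its unramified extension with residue field $\EE$ is again a ring $\AA^\dagger$ \cite[\S\S2--3]{Mat}. The operators $\vp$ and $\gamma$ extend uniquely to it. We use this lift for $K_\infty$, redefine $S_0$ accordingly, and put
\[ S=S_0+\cO(D').\]
This space satisfies (A1). For $F=\Qp$ this is clear, and otherwise it follows from \eqref{hecke}, as $\sigma^2$ commutes with $U$. By Lemma~\ref{admissible}, $S$ is admissible. So $w'$ extends to the disc $Y$ of Proposition~\ref{disc}. It defines a finite map $\pi:Y\to D'$ of degree $m$, which is \'etale near the boundary.

We claim that $\pi$ is \'etale. Up to the twist by $\sigma$, the pair $(\pi z,\pi\Phi z)$ lies on the graph of $V$ (if $F=\Qp$) or on $\mathsf T$ (if $F$ is quadratic) for $z$ near the boundary. By the identity principle this holds on the whole domain of $\Phi$ given by Proposition~\ref{shape}. These correspondences are \'etale over both factors, so
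\[ e_\pi(z)=e_\Phi(z)\,e_\pi(\Phi z).\]
Let $Z$ be the finite set of ramification points of $\pi$. It contains its own preimage under $\Phi$, and Proposition~\ref{shape} gives $\sum_Ze_\pi\ge p\sum_Ze_\pi$. So $Z$ is empty.

The derivative $\pi'$, taken in a coordinate on $Y$, therefore has no zeros, and $v_s(\pi')$ is constant. The extension of fields of norms is separable, so $v_s(\pi')\to0$ as $s\to0$. But $v_s(\pi')\ge(m-1)s$ for small $s$. Hence $m=1$, so $K_\infty=M_\infty$ and $S_0\subset\cO(D')$. This finishes the proof if $F=\Qp$.

Let $F$ be quadratic and $f\in S_0$. Regard $f$ as a series in $w$ over $W(\bar\FF_p)[1/p]$, and put $h=f-\sigma^2f$. Then $h$ is killed by $\vp+p\psi$, and \eqref{hecke} gives
\[ \vp h=-p\psi h=\vp f+p\psi\sigma^2f=\sigma\mathsf Tf.\]
So $\vp h$ is analytic on $D$. If $h$ were non-constant, $\vp(h-h(0))$ would have a negative slope just beyond $s=1/(p+1)$, because $V$ does. This is impossible. So $h$ is a constant with $\sigma^2h=-ph$, that is, $h=0$.

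Thus $f$ has coefficients in $\QQ_{p^2}$, and $\iota_nf\in\Fsp$. For $f=x_i$ and large $n\not\equiv i$, we have $y_n\in\QQ^\times\nu\,\iota_nf$ by Lemma~\ref{weight}. So $y_n(\bH_i)\subset\Fsp$ for these $n$, and hence for all $n$.
\end{proof}

\subsection{Construction of signed classes}

\begin{proposition}\label{existence}
Let $K_\infty$ be a standard tower for $\Qp$, or let $K_\infty=\Fsp$ with $F$ quadratic. Then $\bH_i$ has rank $d$.
\end{proposition}
\begin{proof}
We use the lift of Section~\ref{discs}, calling its coordinate $u$ and its disc $D$. The ring $R=W[[u]]$ is $\Gamma$-stable, and $\vp+p\psi$ preserves $\cO(D)$. In the quadratic case the latter holds by \eqref{hecke}, since $\sigma^2=1$ on $W$. Let $\mathfrak m$ be the maximal ideal of $R$, and consider the compact $\Lambda$-modules
\[ \cL=\log_E\hat E(\mathfrak m)\subset\cO(D),\qquad \cK=\{f\in\cL:\vp f=-p\psi f\}.\]

\emph{Step 1: $\cK$ modulo $p$.} Let $\vp_0$ be the Frobenius lift with $\vp_0(u)=u^p$. Put $\cG_0=1+\vp_0^2/p$ and $\cG=1+\vp^2/p$. The map $\cG_0$ sends $\log_E([a]u^j)$ to $[a]u^j$ for $a\in k$ and $j\ge1$, and it sends $pW$ onto $W$. So it is an isomorphism $\cL\cong R$.

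Write $\vp^2(u)=u^{p^2}+p\epsilon$. For $f\in\cL$ we have $f'\in R$ and
\begin{equation}\label{taylor} \cG f=\cG_0f+\sum_{l\ge1}\frac{p^{l-1}}{l!}\,\epsilon^l\,\vp_0^2(f^{(l)})\in\AA^\dagger.\end{equation}
Thus $\cG f\equiv\cG_0f+\epsilon(f')^{p^2}\bmod p$. If $\cG_0f\in u^jR$, then $f'\in u^{j-1}R$. So the reduction $\bar\cG:\cL/p\cong k[[\bu]]\to\EE$ maps $\bu^jk[[\bu]]$ bijectively to itself for large $j$.

The operator $\psi\cG=p^{-1}(\vp+p\psi)$ maps $\cL$ to $\cO(D)\cap\AA^\dagger=R$. Since $\psi\vp=1$, it has finite cokernel modulo $p$. So its cokernel is finitely generated over $\Zp$, and $\cK/p$ has finite index in the kernel of $\psi\bar\cG$. The projection $\EE^{\psi=0}\to\EE/\EE^p$ is a topological isomorphism. Hence
\[ \bar\cG:\cK/p\to\EE/\EE^p\]
is a $\Gamma$-equivariant map with finite kernel, whose image is commensurable with $Q=k[[\bu]]/k[[\bu^p]]$.

\emph{Step 2: $\cK$ has rank at most $d$, and $\iota_n\cK$ spans $K_n/K_{n-1}$ for large $n$.} The module $Q_n=\cO_{K_n}/\cO_{K_{n-1}}$ is free of rank $d$ over the quotient $\Zp[\mu_{p^n}]$ of $\Lambda$. Fix $\vartheta\in\ZZ[1/p]$ with $1-1/d<\vartheta<1$. For large $n$, $\iota_n$ induces a $\Gamma$-isomorphism
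\[ k[[\bu]]/(\bu^{\vartheta e_n})\cong\cO_{K_n}/(u_n^{\vartheta e_n}),\]
which matches the images of $k[[\bu^p]]$ and $\cO_{K_{n-1}}$. So $Q$ and $Q_n$ have a common quotient $\bar Q_n$, of $\FF_p$-dimension $\vartheta\rank_{\Zp}Q_n$. It follows that $Q=\varprojlim\bar Q_n$ is generated by $d$ elements. By Step 1, $\cK$ is finitely generated of rank at most $d$.

Consider the subgroup of finite index of $\cK$ on which $\bar\cG f\in k[[\bu]]$. By \eqref{taylor}, for large $n$ and all such $f$, the element $\iota_n\cG f$ is integral and has the same image in $\bar Q_n$ as $\bar\cG f$. These images fill a subgroup of bounded index. So the $\iota_n\cG f$ generate a submodule of $Q_n$ of $\Zp$-rank at least $\vartheta\rank_{\Zp}Q_n-O(1)$. Its rank over $\Zp[\mu_{p^n}]$ exceeds $d-1$, and so equals $d$. Finally, $\iota_n\cG f\equiv\iota_nf\bmod K_{n-2}$.

\emph{Step 3: a pairing.} We now follow the construction of Pollack \cite{Pol} and Kobayashi \cite[\S8]{Kob}. For $f\in\cK$ and large $n$, $\iota_nf$ is the logarithm of a point, and $\Tr_{K_{n+1}/K_n}\iota_{n+1}f=-\iota_{n-1}f$. For $x\in\bH$, put
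\[ \Theta_n=\sum_{\tau\in\Gal(K_n/K)}\ell_x(\tau\iota_nf)\,\tau\in\Lambda/(\gamma^{p^n}-1).\]
With $\Psi_n=(\gamma^{p^n}-1)/(\gamma^{p^{n-1}}-1)$, the trace relation gives $\Theta_{n+2}\equiv-\Psi_{n+1}\Theta_n$ modulo $\gamma^{p^{n+1}}-1$.

Fix a large $n_0\equiv i$. For $n\equiv i$, let $\Pi_n$ be the product of the $-\Psi_l$ with $n_0<l<n$ and $l\not\equiv i$. By induction $\Theta_n=\Pi_n\Theta'_n$, for a unique compatible system $\Theta'_n\in\Lambda/((\gamma^{p^n}-1)/\Pi_n)$. Its limit defines a sesquilinear pairing $\bH\times\cK\to\Lambda$.

By Step 2, the left kernel has rank at least $2d-d$. If $x$ lies in it, then $\ell_x$ kills $\iota_n\cK$ for all large $n\equiv i$. The span of $\iota_n\cK$ is $\Gamma$-stable and maps onto $K_n/K_{n-1}$, so it contains $K_n^{(0)}$. Hence $x\in\bH_i$. Lemma~\ref{upper} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
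Part (1) is Theorem~\ref{compare}. The uniqueness of $F$ follows from Lemma~\ref{weight}, and Theorem~\ref{descent} shows that $\bH_i=0$ if there is no such $F$.

Suppose that $K_\infty\subset K\Fsp$. As $\Fsp/\Qp$ is Galois, $K'_\infty=K_\infty\cap\Fsp$ is a $\Zp$-extension of $K'=K\cap\Fsp$, and $K_\infty=KK'_\infty$. By Theorem~\ref{descent}, both composites of restriction and corestriction between the signed modules of $K_\infty$ and $K'_\infty$ are multiplication by $[K:K']$. So we may assume that $K_\infty\subset\Fsp$.

Then $K_\infty$ has a finite extension to which Proposition~\ref{existence} applies. Over that extension $\bH_1\oplus\bH_2$ has full rank in $\bH$. Corestriction is surjective after inverting $p$, so the same holds over $K_\infty$. By Lemma~\ref{upper}, both summands have rank $[K:\Qp]$.
\end{proof}

\begin{remark}\label{fm}
In \cite[\S3.1]{FM} it is asserted that the rank is $[K:\Qp]$ for the cyclotomic extension of certain weakly ramified Galois fields $K$. For non-abelian $K$ this is incompatible with Theorem~\ref{main}. The proof there treats
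\[ \hat E(K)\to\hat E^+(K_n)\oplus\hat E^-(K_n)\to\hat E(K_n)\]
as remaining exact after tensoring with $\Qp/\Zp$. This omits the $\mathrm{Tor}$ term coming from the finite cokernel, whose order need not be bounded in $n$.
\end{remark}

\section{Signed Selmer groups}\label{global}

Let $L$ be a number field and $L_\infty/L$ a $\Zp$-extension ramified at every prime above $p$, with Iwasawa algebra $\Lambda$. Define $\Sel^i(E/L_\infty)\subset\Sel(E/L_\infty)$ by requiring the localization at each prime $w\mid p$ to annihilate $H^1_{\Iw}(L_{\infty,w},T)^i$. By Section~\ref{local}, this can be expressed either by the jumping conditions or by the equation $\vp=-p\psi$, without any assumption on local torsion. For $L_\infty=L(\mu_{p^\infty})$ we recover the groups of \cite{LZ}, by their Corollary 4.7, provided that the local layers are numbered as they are there. The results below hold for any choice of signs.

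For $v\mid p$, let $r_v$ be the rank given by Theorem~\ref{main} for $L_{\infty,w}/L_v$.

\begin{corollary}\label{corank}
We have
\[ \corank_\Lambda\Sel^i(E/L_\infty)\ge\sum_{v\mid p}\bigl([L_v:\Qp]-r_v\bigr).\]
So $\Sel^i(E/L_\infty)$ can be cotorsion only if each $L_{\infty,w}$ lies in one of the fields $\Fsp$. If all $r_v$ vanish, then $\Sel^i(E/L_\infty)=\Sel(E/L_\infty)$.
\end{corollary}
\begin{proof}
Let $\Sigma$ consist of $p$, $\infty$ and the bad primes. By the global Euler characteristic formula, $H^1(G_\Sigma(L_\infty),\Ep)$ has corank at least $[L:\QQ]$. The local terms away from $p$ are cotorsion, and the term at $v\mid p$ has corank $r_v$. If $r_v=0$, that term is zero.
\end{proof}

\begin{corollary}\label{quadratic}
Let $L$ be an imaginary quadratic field in which $p$ does not split. For the cyclotomic and the anticyclotomic $\Zp$-extensions of $L$, we have $r_v=2$. For every other $\Zp$-extension $L_\infty$,
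\[ \Sel^1(E/L_\infty)=\Sel^2(E/L_\infty)=\Sel(E/L_\infty),\]
and this group has corank at least $2$.
\end{corollary}
\begin{proof}
Every $\Zp$-extension of $L$ is ramified at the unique prime $v$ above $p$. The completions of the two named extensions lie in $\Qp^{\mathrm{ab}}$ and $L_v^{\mathrm{sp}}$ respectively. Their weights are an element $\nu_+\in\Qp^\times$ and an element $\nu_-\in L_v^\times$ of trace zero. Any other extension has weight $a\nu_++b\nu_-$ with $a,b\in\Qp^\times$. The square of this is not in $\Qp$, so Theorem~\ref{descent} gives $r_v=0$.
\end{proof}

Finally, the cyclotomic case has a bearing on the $\mathfrak M_H(G)$-conjecture proposed in \cite[Conjecture 5.3]{LZ}.

\begin{corollary}
Let $\mathcal F\supset\QQ(\mu_{p^\infty})$ be a $p$-adic Lie extension of $\QQ$ with group $G$, and let $H=\Gal(\mathcal F/\QQ(\mu_{p^\infty}))$. If the decomposition group of $p$ in $G$ is non-abelian, then the Pontryagin dual $X_i$ of $\Sel^i(E/\mathcal F)$ does not lie in $\mathfrak M_H(G)$.
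\end{corollary}
\begin{proof}
Choose a finite Galois extension $L\subset\mathcal F$ of $\QQ$ which contains $\mu_p$ and is non-abelian at $p$. Let $H'=\Gal(\mathcal F/L(\mu_{p^\infty}))$. By Corollary~\ref{corank}, $\Sel^i(E/L(\mu_{p^\infty}))$ has positive corank. The kernel of its restriction to $\mathcal F$ lies in $H^1(H',\Ep(\mathcal F))$, which is cofinitely generated over $\Zp$. So $(X_i)_{H'}\otimes\QQ$ has infinite dimension over $\Qp$. Therefore $X_i/X_i(p)$ is not finitely generated over $\Lambda(H)$.
\end{proof}

\end{document}
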